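\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\rr}{\mathsf r}
\newcommand{\nil}{\mathbf 0}
\newcommand{\test}{\mathsf{test}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\Step}[1]{\overset{#1}{\Longrightarrow}}

\title{Synthesis of Multiparty Sessions up to Bisimilarity:\\ Complete Projection and the Frontier of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to reconstruct a network of processes from a labelled transition system, when both may be nondeterministic and they are required to be bisimilar. We give a sound and complete projection for asynchronous multiparty sessions with unbounded queues, and another for synchronous sessions with safety and progress. In both cases synthesis from finite specifications is decidable, for any number of participants. We then drop the session discipline and consider arbitrary synchronised products, the setting of a question raised by Castellani, Mukund and Thiagarajan in 1999. We determine exactly the architectures for which synthesis is decidable in that setting.
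\end{abstract}

\section{Introduction}

A multiparty session is a conversation among several participants, each of whom sees only its own inputs and outputs. A global type describes the conversation as a whole, and projection extracts from it the behaviour of each participant~\cite{HYC16}. The approach raises a basic question: which global behaviours can be obtained by putting local behaviours together?

Castellani, Dezani-Ciancaglini and Giannini compare networks and global types through Event Structures, for synchronous~\cite{CDG23} and for asynchronous communication~\cite{CDG24}. Their comparison rests on the bisimilarity between a typed network and its type. They close~\cite{CDG24} with a \emph{synthesis problem}: to recognise the Prime Event Structures (PESs) that come from well-formed types, and to rebuild a network from such a structure.

Here we take up the reconstruction of networks without assuming that the specification comes from a type. A specification is any labelled transition system (LTS), for instance the LTS of configurations of a labelled PES, and we look for a bisimilar network. The specification may be nondeterministic, as happens as soon as one abstracts from the data on which a participant bases a decision. The complete projections of~\cite{LSWZ23,SD25} compare languages, and so do not see this branching. For bisimilarity, the question goes back to Castellani, Mukund and Thiagarajan~\cite{CMT99}, who posed it for synchronised products and solved it for deterministic implementations.

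A small example shows the difficulty. Suppose that $\p$ sends $a$ to $\q$, and that this leads to one of three states, where the next message may be $c$ or $d$, only $c$, or only $d$. Let
\[
\begin{array}{ll}
P_0=\q!a;(\q!c\oplus\q!d) & P_1=P_0\oplus\q!a;\q!c\oplus\q!a;\q!d\\
Q_0=\p?a;(\p?c+\p?d) & Q_1=Q_0+\p?a;\p?c+\p?a;\p?d
\end{array}
\]
With synchronous communication, both pairs $(P_1,Q_0)$ and $(P_0,Q_1)$ realise the specification. The two solutions cannot be mixed, since $(P_0,Q_0)$ is deterministic and $(P_1,Q_1)$ may get stuck. Somebody must take a decision, and the specification does not say who. Hence the participants cannot be treated one at a time.

This ambiguity disappears in sessions. In the asynchronous calculus of~\cite{CDG24} each transition has a single player, who must be the one to decide. In the synchronous calculus, the pair $(P_0,Q_1)$ is unsafe, because the receiver may refuse a label offered by the sender. Safe networks still allow sender and receiver to decide simultaneously, but we shall see that, in the presence of progress, their contributions can be separated.

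We obtain two groups of results.

\smallskip
1) \emph{Synthesis of sessions is decidable.} We characterise the specifications, finite or not, that are bisimilar to an asynchronous network (Theorem~\ref{t:async}). The characterisation is decidable for finite specifications, with no bound on queues (Theorem~\ref{t:asyncdec}). For synchronous networks with safety and progress we give a complete projection and an exponential-time algorithm (Theorem~\ref{t:sync}). The number of participants and the topology are arbitrary.

\smallskip
2) \emph{Without the session discipline, decidability depends on the architecture.} We solve the problem of~\cite{CMT99} for every architecture: it is decidable if and only if the architecture is \emph{hierarchical}, a simple combinatorial condition (Theorem~\ref{t:frontier}).

\smallskip
Section~\ref{s:calc} fixes the calculus. Sections~\ref{s:async} and~\ref{s:sync} deal with asynchronous and synchronous sessions, and Section~\ref{s:prod} with synchronised products. Section~\ref{s:rel} discusses earlier work and the limits of our results. The proofs of three technical lemmas are in the Appendix.

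\section{Networks and specifications}\label{s:calc}

All our LTSs have a finite alphabet and an initial state. A \emph{trace} is the sequence of actions along a finite path. We write $\sim$ for strong bisimilarity and $\sim_k$ for its $k$-step approximant. A \emph{specification} is an LTS $S$ whose states are all reachable. An LTS \emph{realises} $S$ if it is bisimilar to $S$.

We assume a finite set of participants $\p,\q,\rr,\dots$ and use the processes of~\cite{CDG23,CDG24}, except that a label may occur several times in a choice.

\begin{definition}[Processes and networks]
\emph{Processes} are the regular terms coinductively generated by
\[
P ::= \textstyle\bigoplus_{i\in I}\q!\ell_i;P_i \ \mid\ \sum_{i\in I}\q?\ell_i;P_i \ \mid\ \nil
\]
with $I$ finite and non-empty. A \emph{network} assigns a process to each participant.
\end{definition}

Thus a process is a finite graph, whose edges we call \emph{branches}.

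\begin{definition}[Asynchronous semantics]
A \emph{queue} $M$ gives a word of labels $M(\p\q)$ for each channel $\p\q$. The output $\p\q!\ell$ has \emph{player} $\p$ and appends $\ell$ to $M(\p\q)$. The input $\p\q?\ell$ has player $\q$ and removes the first letter of $M(\p\q)$. The queue \emph{permits} all outputs, and it permits $\p\q?\ell$ if $M(\p\q)$ starts with $\ell$. A network with a queue performs a permitted communication by letting its player take a corresponding branch. The queue is initially empty.
\end{definition}

\begin{definition}[Synchronous semantics]
A network performs $\p\q\ell$ when $\p$ takes a branch $\q!\ell$ and $\q$ takes a branch $\p?\ell$ together. This action \emph{involves} $\p$ and $\q$. A network is \emph{sound} if every network reachable from it satisfies:
\begin{enumerate}
\item \emph{safety}: if the process of $\p$ has a branch $\q!\ell$ and the process of $\q$ is an input from $\p$, then the latter has a branch $\p?\ell$;
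\item \emph{progress}: if the process of $\p$ is not $\nil$, then some trace involves $\p$.
\end{enumerate}
\end{definition}

\section{Synthesis of asynchronous sessions}\label{s:async}

A specification $S$ is \emph{well formed} if, starting from the empty queue, each communication in each of its traces is permitted when it occurs. This is clearly necessary for realisability.

An \emph{annotated LTS} equips each state with a set of permitted communications, which includes the labels of its outgoing transitions. A well-formed $S$ gives an annotated LTS $\widehat S$, bisimilar to $S$. Its states are the pairs $(s,M)$ such that some path to $s$ produces the queue $M$, and its transitions are those of $S$, with the queue updated.

A local state will be represented by a set of global states in which it is adequate.

\begin{definition}[Views and projection]\label{d:view}
A \emph{view} of $\p$ in an annotated LTS is a set $K$ of states such that:
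\begin{enumerate}
\item $K$ is closed under the transitions whose player is not $\p$;
\item the transitions from $K$ with player $\p$ are all outputs to one participant or all inputs from one participant.
\end{enumerate}
For $\beta$ with player $\p$, we write $K\Step\beta K'$ if some state of $K$ has a $\beta$-transition and every state of $K$ that permits $\beta$ has a $\beta$-successor in $K'$.

A set $\mathcal V$ of views is \emph{closed} if, for each $K\in\mathcal V$ and each transition $\sigma\step\beta\sigma'$ of $\p$ with $\sigma\in K$, there is $K'\in\mathcal V$ such that $\sigma'\in K'$ and $K\Step\beta K'$.

The LTS is \emph{projectable on $\p$} if some finite closed $\mathcal V$ has a view containing the initial state. The graph $(\mathcal V,\Longrightarrow)$, rooted at that view, is a \emph{projection} on $\p$.
\end{definition}

By the second condition on views, a projection is a process.

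\begin{theorem}[Asynchronous projection]\label{t:async}
A specification $S$ is realised by an asynchronous network if and only if it is well formed and $\widehat S$ is projectable on all participants. In that case, any choice of projections realises $S$.
\end{theorem}

\begin{proof}
Suppose that projections are given. Relate $\sigma=(s,M)$ to the network $(K_\p)_\p$ with queue $M$ whenever $\sigma\in K_\p$ for all $\p$. Let $\beta$ have player $\p$. If $\sigma\step\beta\sigma'$, then $M$ permits $\beta$, and closure gives $K_\p\Step\beta K'$ with $\sigma'\in K'$. If the network moves by $K_\p\Step\beta K'$, then $\sigma$ permits $\beta$, so it has a $\beta$-successor $\sigma'\in K'$. In both cases $\sigma'$ remains in the views of the other participants. So the relation is a bisimulation.

Conversely, let a network realise $S$. For each subprocess $P$ of the process of $\p$, let $K_P$ be the set of states $(s,M)$ of $\widehat S$ such that $s$ is bisimilar to some network with queue $M$ and with $P$ at $\p$. Moves of other players leave $P$ unchanged, and moves of $\p$ are matched by branches of $P$. Hence $K_P$ is a view.

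A transition $\sigma\step\beta\sigma'$ of $\p$ from $K_P$ is matched by a branch from $P$ to some $P'$, and then $\sigma'\in K_{P'}$. The same branch can be taken in every network with $P$ at $\p$ whose queue permits $\beta$. Therefore $K_P\Step\beta K_{P'}$. So the views $K_P$ form a finite closed set, and one of them contains the initial state.
\end{proof}

The LTS $\widehat S$ may be infinite even when $S$ is finite, since a cycle may write more messages than it reads. Call two annotated LTSs \emph{equivalent} if they are related by a bisimulation that preserves the sets of permitted communications.

\begin{lemma}\label{l:queue}
It is decidable whether a finite specification $S$ is well formed. If it is, one can compute an annotated LTS of exponential size equivalent to $\widehat S$.
\end{lemma}

\begin{theorem}\label{t:asyncdec}
It is decidable whether a finite specification is realised by an asynchronous network, and such a network can be computed when it exists.
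\end{theorem}

\begin{proof}
Let $\mathcal B$ witness the equivalence of two annotated LTSs. If $K$ is a view, so is its image $\mathcal B(K)$. A transition of $\p$ from $\mathcal B(K)$ is matched by one from $K$. If $K\Step\beta K'$ accounts for the latter, then $\mathcal B(K)\Step\beta\mathcal B(K')$ accounts for the former. Thus finite closed sets can be transferred in both directions.

We may therefore work in the finite LTS of Lemma~\ref{l:queue}. Closed sets are preserved by union, and the greatest one is found by repeatedly deleting the views that violate closure. The resulting projections realise $S$ by the first part of the proof of Theorem~\ref{t:async}, with each view read as its image in $\widehat S$.
\end{proof}

\section{Synthesis of synchronous sessions}\label{s:sync}

A synchronous transition combines a decision of the sender with a decision of the receiver. We first show how to separate the two, and then adapt the notion of projection.

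\subsection{Bisimilarity as the outcome of a dialogue}

The \emph{shape} of a process is $(\q!,L)$ for an output to $\q$ with set of labels $L$, it is $\q?$ for an input from $\q$, and it is $\nil$ for $\nil$. In a sound network, shapes can be read from traces.

\begin{definition}[Colour]
Let $s$ be a state of an LTS over synchronous actions. If no trace from $s$ involves $\p$, the \emph{colour of $\p$ at $s$} is $\nil$. Otherwise let $\tau\alpha$ be the first trace involving $\p$ in length-lexicographic order. The colour is $\q?$ if $\alpha=\q\p\ell$. It is $(\q!,L)$ if $\alpha=\p\q\ell$, where $L$ is the set of $\ell'$ such that $\tau\cdot\p\q\ell'$ is a trace from $s$.
\end{definition}

\begin{lemma}\label{l:colour}
In a sound network, the colour of $\p$ is the shape of its process.
\end{lemma}

\begin{proof}
The case of $\nil$ follows from progress. Otherwise $\p$ does not move along $\tau$, so $\alpha$ shows the partner and the direction of its process. If this is an output, then by safety all its labels can be sent in any state where $\alpha$ can occur.
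\end{proof}

The next notion is that of a privately computable function, taken from communication complexity~\cite{Kus92}.

\begin{definition}[Dialogue]
A \emph{dialogue} on a product $\prod_\p U_\p$ has a fixed number of steps, at which the participants speak in a fixed cyclic order. On the tuple $x$, the speaker $\p$ of step $i$ announces a value $t_i=e_i(t_1\cdots t_{i-1},x_\p)$, where $e_i$ is a fixed function. The sequence of all values is the \emph{transcript} of $x$. A dialogue \emph{presents} a function $f$ if $f(x)=f(y)$ holds exactly when $x$ and $y$ have the same transcript.
\end{definition}

A \emph{mixture} of $x$ and $y$ takes each of its components from $x$ or from $y$.

\begin{lemma}\label{l:dial}
\begin{enumerate}
\item A common prefix of the transcripts of $x$ and $y$ is a prefix of the transcript of each of their mixtures.
\item If a dialogue presents $f$, then some dialogue presents the function that maps a tuple $(X_\p)_\p$ of non-empty sets to the image $f(\prod_\p X_\p)$.
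\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate by induction on the prefix.

(2) Let $T_i$ be the set of prefixes of length $i$ of the transcripts of tuples in $\prod_\p X_\p$, and let $\p$ speak at step $i$. Then $t\,v\in T_i$ if and only if $t\in T_{i-1}$ and some $x_\p\in X_\p$ reproduces the announcements of $\p$ in $t$ and satisfies $e_i(t,x_\p)=v$. Indeed, such an $x_\p$ can be substituted in any tuple that produces $t$. So $\p$ can compute $T_i$ from $T_{i-1}$ and $X_\p$, and announce it. The last $T_i$ determines the earlier ones, and it carries the same information as the image under $f$.
\end{proof}

\begin{lemma}\label{l:key}
For each $\p$, let $U_\p$ be a finite set of processes closed under subprocesses. There is a dialogue on $\prod_\p U_\p$ such that, whenever $x$ is sound, $y$ has the transcript of $x$ if and only if $y$ is sound and $y\sim x$.
\end{lemma}

\begin{proof}
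Add to each $U_\p$ an inert process $\bot$ with a shape of its own. Give each input process a branch to $\bot$ for every label that it lacks, among the finitely many labels in use. Now the shapes of a tuple determine the actions it enables. The successors of a tuple under an enabled action form a product of non-empty sets, each depending on one component only.

Let $f_0(x)$ be the tuple of shapes of $x$. Let $f_{k+1}(x)$ consist of $f_0(x)$ and, for each enabled $\alpha$, the image under $f_k$ of the $\alpha$-successors of $x$. By induction, each $f_k$ is presented by a dialogue. The participants announce their shapes, and then run the dialogue of Lemma~\ref{l:dial}(2) for each enabled action in turn, padding with constant announcements.

There are finitely many tuples. So for large $k$ we have $f_k(x)=f_k(y)$ exactly when $x$ and $y$ are related by a shape-preserving bisimulation. We take the dialogue for this $f_k$.

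A sound network never uses the added branches, and bisimilarity between sound networks preserves shapes by Lemma~\ref{l:colour}. This gives the ``if'' part. Conversely, let $f_k(y)=f_k(x)$ with $x$ sound. Then $y$ never reaches $\bot$, so it is safe and uses only its original branches. Hence $y\sim x$, and $y$ inherits progress from $x$ because shapes are preserved.
\end{proof}

Together with Lemma~\ref{l:dial}(1), this excludes the situation described in the Introduction.

\begin{corollary}[Exchange]
Every mixture of two bisimilar sound networks is sound and bisimilar to both.
\end{corollary}

\subsection{Projection}

Let $S$ be a finite specification. After minimisation, we may assume that no two of its states are bisimilar. We call $S$ \emph{coherent} if each state enables $\p\q\ell$ exactly when the colour of $\p$ is $(\q!,L)$ with $\ell\in L$ and the colour of $\q$ is $\p?$.

A \emph{decision tree} for $S$ is a tree without unary nodes, whose leaves are the states of $S$ and whose internal nodes are labelled by participants. A non-empty set $W$ of states defines a game: a token descends from the root to a leaf, always keeping a leaf of $W$ below it. We say that $\p$ \emph{forces $K$ in $W$} if, choosing only at the nodes labelled $\p$, it can ensure that the final leaf is in $K$.

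\begin{definition}[Synchronous projection]
Fix a decision tree. A \emph{view} of $\p$ is a set of states where $\p$ has the same colour, closed under the transitions that do not involve $\p$. For $\alpha$ involving $\p$, we write $K\Step\alpha K'$ if some state of $K$ enables $\alpha$ and, for each such state, $\p$ forces $K'$ in the set of its $\alpha$-successors. Closed sets, projectability and projections are then as in Definition~\ref{d:view}, the transitions of $\p$ being those that involve $\p$.
\end{definition}

\begin{theorem}[Synchronous projection]\label{t:sync}
A minimal finite specification with $n$ states is realised by a sound network if and only if it is coherent and, for some decision tree, projectable on all participants. This is decidable in exponential time, and processes with at most $2^n$ states suffice.
\end{theorem}

\begin{proof}
Assume the condition. By coherence, the branches of a view agree with its colour, so projections are processes. Relate $s$ to $(K_\p)_\p$ when $s\in K_\p$ for all $\p$. A transition of $s$ is matched thanks to closure.

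Suppose that the network performs $\alpha=\p\q\ell$, by $K_\p\Step\alpha K'_\p$ and $K_\q\Step\alpha K'_\q$. By coherence, the colours of $\p$ and $\q$ at $s$ are such that $s$ enables $\alpha$. Play the forcing strategies of $\p$ and $\q$ together, making arbitrary choices at the other nodes. The outcome is an $\alpha$-successor of $s$ in $K'_\p\cap K'_\q$, and it remains in the other views. So we have a bisimulation.

If $K_\p$ has a branch $\q!\ell$ and $K_\q$ is an input from $\p$, then $s$ enables $\p\q\ell$ by coherence, so $K_\q$ has a branch $\p?\ell$. This gives safety. If $K_\p$ has a branch, then the colour of $\p$ at $s$ is not $\nil$, so a trace from $s$ involves $\p$. This gives progress.

Conversely, let a sound network realise $S$. Coherence follows from Lemma~\ref{l:colour} and safety. Apply Lemma~\ref{l:key} to the subprocesses of the network. The sound tuples bisimilar to a state $s$ share a transcript, and distinct states get distinct transcripts. Take the prefix tree of these transcripts, label each node by the next speaker, and suppress the unary nodes. This is our decision tree.

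Let $K_P$ be the set of states bisimilar to a sound tuple with $P$ at $\p$. It is a view by Lemma~\ref{l:colour}. Each $\alpha$-transition of $\p$ from $K_P$ leads into $K_{P'}$ for some $\alpha$-branch from $P$ to $P'$. It remains to show that $K_P\Step\alpha K_{P'}$.

Let $s\in K_P$ enable $\alpha$, and let $x$ be a tuple witnessing $s\in K_P$. The $\alpha$-successors of $x$ form a product $X$, and their transcripts are those of the $\alpha$-successors of $s$. Let $\p$ play by making the announcements of $P'$. We claim that the current prefix is always produced by a tuple of $X$ with $P'$ at $\p$. This is clear initially, and it is preserved when $\p$ speaks. When another participant speaks, the extended prefix is produced by some $y\in X$. Replacing $y_\p$ by $P'$ changes neither the current prefix, by Lemma~\ref{l:dial}(1), nor the new announcement. This proves the claim, so the final leaf is in $K_{P'}$.

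Finally, there are exponentially many decision trees and at most $2^n$ views. For each tree, the greatest closed sets are computed by deletion, as in Theorem~\ref{t:asyncdec}.
\end{proof}

\section{Synthesis of synchronised products}\label{s:prod}

We now allow any participant to refuse any action, and any group of participants to synchronise.

\begin{definition}[Architectures and products]
An \emph{architecture} is a finite set of participants with a non-empty family of non-empty subsets, called \emph{gates}. Each action is attached to a gate, and belongs to the participants in that gate. Given an LTS $T_\p$ over the actions of each $\p$, their \emph{product} performs an action when all members of its gate perform it together, the others staying still.

The \emph{synthesis problem} for the architecture asks, given a finite specification with its actions attached to gates, whether it is realised by a product of finite LTSs.
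\end{definition}

\begin{definition}[Hierarchical architecture]
An architecture is \emph{hierarchical} if:
\begin{itemize}
\item[(H1)] every family of pairwise intersecting gates has a common participant;
\item[(H2)] there are no gates $C,A,B,D$ such that $C\cap A$, $A\cap B$, $B\cap D$ are non-empty while $C\cap B$ and $A\cap D$ are empty.
\end{itemize}
\end{definition}

\begin{theorem}[Frontier]\label{t:frontier}
The synthesis problem for an architecture is decidable if and only if the architecture is hierarchical. The same holds if infinite components are allowed.
\end{theorem}

For instance, synthesis is decidable for two participants. If each participant has a private gate, it is decidable exactly when any two gates are disjoint or nested. If the gates are the edges of a graph, it is decidable exactly when the graph is a forest with no path of four edges.

We use two elementary facts. First, a tuple is reached by a trace $w$ if and only if each component is reached by the subword of $w$ formed by its own actions. Second, if all actions of $\p$ belong to $\q$, then $\p$ can be \emph{absorbed}, that is, removed without affecting realisability. Indeed, we can give $\q$ the product of $T_\p$ and $T_\q$. Conversely, we can give $\p$ the \emph{neutral} LTS, with one state and a loop for each action.

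\subsection{Hierarchical architectures}

The following lemma is essentially due to Wolk~\cite{Wol62}.

\begin{lemma}\label{l:forest}
Under (H2), the gates can be arranged in a forest so that two distinct gates intersect exactly when one is an ancestor of the other.
\end{lemma}

\begin{proof}
Let $N(A)$ be the set of gates that meet $A$. By (H2), if $A$ meets $B$, then $N(A)$ and $N(B)$ are comparable. For distinct intersecting gates put $A>B$ if $N(A)\supseteq N(B)$, breaking ties by a fixed total order. If $A>B>C$, then $C\in N(B)\subseteq N(A)$, so $A>C$. If $A>C$ and $B>C$, then $B\in N(C)\subseteq N(A)$, so the gates above $C$ form a chain.
\end{proof}

We also need a standard test for bisimilarity with a finite system~\cite{JKM01}.

\begin{lemma}\label{l:jkm}
Let $S$ have $n$ states. If $T\sim_n S$ and each reachable state of $T$ is $\sim_n$-related to a state of $S$, then $T\sim S$.
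\end{lemma}

\begin{proof}
On $S$ the relations $\sim_{n-1}$ and $\sim$ coincide. Thus, for $t$ reachable, $t\sim_{n-1}s$ implies $t\sim_n s$. It follows that $\sim_n$ is a bisimulation between the reachable part of $T$ and $S$.
\end{proof}

\begin{lemma}[Small realisations]\label{l:small}
In a hierarchical architecture, if a finite $S$ is realised by a product of arbitrary LTSs, then it is realised by a product of finite LTSs whose size is bounded by a computable function of $S$.
\end{lemma}

\begin{proof}
Take the forest of Lemma~\ref{l:forest}. Let $\Sigma_A$ be the set of actions attached to $A$ or to its ancestors, and let $w|_A$ be the subword of $w$ over $\Sigma_A$. The gates of a participant lie on one branch. By (H1), for each leaf $L$ some participant has exactly the actions $\Sigma_L$. After absorption, we thus have one component $T_L$ for each leaf $L$.

Let $S$ have $n$ states, and call the $\sim_n$-class of a state its \emph{type}. There are finitely many types, and $\sim_n$ is preserved by products. For $w\in\Sigma_A^*$ define $\kappa_A(w)$ from the leaves upwards. If $A$ is a leaf, it is the set of types of the states of $T_A$ reached by $w$. Otherwise
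\[
\kappa_A(w)=\big(\{\kappa_B(v)\mid v\in\Sigma_B^*,\ v|_A=w\}\big)_{B\text{ child of }A}.
\]
The \emph{signature} of $w\in\Sigma_A^*$ is $(\kappa_{A'}(w|_{A'}))_{A'\ge A}$. The number of signatures has a computable bound.

We choose maps $\rho_A:\Sigma_A^*\to\Sigma_A^*$ such that $\rho_A(w)$ has the signature of $w$, depends only on that signature, and satisfies
\begin{equation}\label{e:rho}
\rho_B(v)|_A=\rho_A(v|_A)\qquad\text{for $B$ a child of $A$.}
\end{equation}
At a root, any representatives will do. Suppose that $\rho_A$ is given and $v\in\Sigma_B^*$. Since $\rho_A(v|_A)$ and $v|_A$ have the same $\kappa_A$, there is $\bar v$ with $\bar v|_A=\rho_A(v|_A)$ and $\kappa_B(\bar v)=\kappa_B(v)$. This word has the signature of $v$, and we choose one such word for each signature. Note that each $\rho_A$ is idempotent.

For each $w$ in the image of $\rho_L$, select one state of each type among those reached by $w$ in $T_L$. The resulting pairs $(w,x)$ are the states of a finite LTS $T'_L$. For any state $x$ reached by any $w$, let $[w,x]$ be the pair formed by $\rho_L(w)$ and its selected state of the type of $x$. The initial state of $T'_L$ is $[\epsilon,x_0]$, where $x_0$ is initial in $T_L$. Its transitions are
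\[
(w,x)\step a[wa,x']\qquad\text{for } x\step a x'.
\]
Induction on $k\le n$ gives $(w,x)\sim_k x$.

We claim that in each reachable tuple $((w_L,x_L))_L$ of the new product, the words $w_L$ extend to a family $(w_A)_A$ with $w_A=\rho_A(w_A)$, and with $w_B|_A=w_A$ for $B$ a child of $A$. Initially take $w_A=\rho_A(\epsilon)$. After an action $a$, take $\rho_A((w_Aa)|_A)$, which is $w_A$ when $a\notin\Sigma_A$. The claim follows by~\eqref{e:rho}.

There is then a single word $w$ with $w|_A=w_A$ for all $A$. To build it, visit the forest from the roots and insert the actions of each gate $A$ at the positions prescribed by $w_A$. Hence $(x_L)_L$ is reachable in the old product, and so is bisimilar to a state of $S$. The new tuple is $\sim_n$-related to this state, and the new initial tuple is $\sim_n$-related to the old one. We conclude by Lemma~\ref{l:jkm}.
\end{proof}

Enumerating the products within this bound proves the ``if'' part of Theorem~\ref{t:frontier}.

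\subsection{Invariants and tests}

For words $u,v$ of the same length $n\ge1$, let $\langle u,v\rangle=u_1v'_1\cdots u_nv'_n$, where primes denote a copy of the alphabet. A relation $R$ between words of equal length is \emph{regular} if $\{\langle u,v\rangle\mid(u,v)\in R\}$ is. Given $R$ and sets $I,F\subseteq\Gamma^+$, an \emph{invariant} is a set $J\subseteq\Gamma^+$ such that $I\subseteq J$, $J\cap F=\emptyset$ and $R(J)\subseteq J$.

\begin{lemma}\label{l:tm}
From a deterministic Turing machine, run on the empty input, one can compute regular $R,I,F$ such that:
\begin{enumerate}
\item if the machine accepts, there is no invariant;
\item if it halts and rejects, there is a regular invariant $J$ with $R^{-1}(J)\subseteq J$.
\end{enumerate}
\end{lemma}

No algorithm separates accepting machines from rejecting ones. So for each non-hierarchical architecture it suffices to compute from $R,I,F$ a specification with two properties:
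\begin{itemize}
\item[(a)] any realisation, finite or not, yields an invariant;
\item[(b)] an invariant as in Lemma~\ref{l:tm}(2) yields a finite realisation.
\end{itemize}

We use an algebraic notation for refusals. A \emph{monomial} is a set of actions, written as a product, with $1$ for the empty set. A \emph{polynomial} is a set of monomials, written as a sum. The product $XY$ is $\{m\cup n\mid m\in X,\ n\in Y\}$. We put
\[
\Theta=1+c+d,\qquad \Omega=1+c+d+cd.
\]
Fix an action $a$ and a set $V$ of further actions, all on the same gate. The \emph{polynomial of a state} has one monomial for each $a$-successor, namely the set of actions of $V$ that this successor refuses. It is invariant under bisimilarity. The polynomial of a tuple is the product of the polynomials of the members of the gate.

The LTS $\test(X)$ has an $a$-transition for each $m\in X$. Its target offers exactly $V\setminus m$, and stops after one of these actions. The polynomial of $\test(X)$ is $X$, and the product of $\test(X)$ and $\test(Y)$ is bisimilar to $\test(XY)$.

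A \emph{script} is a prefix-free regular language, divided into finitely many regular parts, with a test assigned to each part. Tests and script words use different actions. The specification of a script is a deterministic automaton for the prefixes of the language, which enters the assigned test at the end of each word.

Given a realisation, we fix for each participant and each of its local traces one state reached by that trace. For each script word, the tuple of states so fixed is bisimilar to the assigned test.

\subsection{Architectures violating (H1)}

Let $A_1,\dots,A_k$ be a minimal family of pairwise intersecting gates without a common participant. Then $k\ge3$, and for each $i$ some participant $\p_i$ lies in all these gates except $A_i$. We use only these gates, so all other participants are absorbed.

Attach the letters of $\Gamma\cup\{\star,\#\}$ to $A_2$ and their primed copies to $A_1$. Attach an action $e_i$ to $A_i$ for $3\le i<k$, and attach $a$ and $V=\{c,d\}$ to $A_k$. The \emph{basic} script words are the following words $\langle u,v\rangle\#\#'$:
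\begin{itemize}
\item those with $u=v\in\Gamma^+$ or $(u,v)\in R$, which lead to $\test(\Theta)$;
\item those with $u\in F$, $v\in\star^+$ or with $u\in\star^+$, $v\in I$, which lead to $\test(1)$.
\end{itemize}
For each basic $w$ and $3\le i<k$, the script also contains $e_iw$, which leads to $\test(1)$.

\smallskip
(a) A product of polynomials is $1$ only if all factors are $1$. For $3\le i<k$, participant $\p_i$ does not see $e_i$, so its polynomial after a basic word is $1$. The polynomials of $\p_1$ and $\p_2$ have the form $X(u)$ and $Y(v)$.

If $XY=\Theta$, then both factors contain $1$ and are included in $\Theta$. One of them, say $X$, contains $c$. Then $d\notin Y$, so $d\in X$, so $c\notin Y$. Thus one factor is $\Theta$ and the other is $1$.

Let $J=\{u\in\Gamma^+\mid X(u)=\Theta\}$. The pairs $(v,v)$ show that $v\in J$ if and only if $Y(v)=1$. The remaining basic words then show that $J$ is an invariant.

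\smallskip
(b) Participant $\p_k$ runs the automaton of the script, and $\p_3,\dots,\p_{k-1}$ are neutral. Participant $\p_1$ reads its script actions deterministically up to $\#$. It then enters $\test(\Theta)$ if it has read a word of $J$, and $\test(1)$ otherwise. Participant $\p_2$ does the same with the primed copy of $\Gamma^+\setminus J$. The action $a$ becomes enabled exactly at the end of a script word, and there the two polynomials have the required product.

\subsection{Architectures violating (H2)}

Take $C,A,B,D$ violating (H2), with $\p\in C\cap A$, $\rr\in A\cap B$ and $\q\in B\cap D$. We use only these gates. All other participants are absorbed, except possibly one in $C\cap D$. That one takes part in no test, and is neutral in our realisation.

This case is harder. The participants $\p$ and $\q$ share none of these gates, so they can constrain each other only through $\rr$. But $\rr$ sees both words $u,v$, and can adapt its behaviour to them. We need a test in which one combination of choices of $\p$ and $\q$ defeats every behaviour of $\rr$.

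Attach $a$ and $V=\{c,d,g,h\}$ to $A$, and their primed copies to $B$. Define
\[
\begin{array}{ll}
N_1=g'(\Omega'+h'\Theta') & N_2=h'(\Omega'+g'\Omega')\\
G_1=(1+g)N_1 & G_2=N_2+gh'(\Omega'+g'\Theta')\\
H_1=N_1+hg'\Omega' & H_2=h'(\Theta'+g'\Omega'+h\Omega')
\end{array}
\]
and, for $j=1,2$, the sets of polynomials
\[
\begin{array}{l}
\mathcal O_{1j}=\{gN_j,\ gdN_j,\ gcdN_j,\ gcH_j\},\\
\mathcal O_{2j}=\{hmN_j\mid m\in\Omega\}\cup\{hmG_j\mid m\in\Theta\}.
\end{array}
\]

\begin{lemma}[Implication]\label{l:link}
Let $\gamma$ and $\gamma'$ be non-empty polynomials in $c,d$ and in $c',d'$ respectively. Put $X_1=g$, $X_2=h\gamma$, $Y_1=g'$, $Y_2=h'\gamma'$. Consider the equations
\begin{equation}\label{e:link}
\{m\zeta Y_j\mid m\in X_i,\ \zeta\in\mathcal Z\}=\mathcal O_{ij}\qquad(i,j=1,2)
\end{equation}
in an unknown set $\mathcal Z$ of polynomials over $V\cup V'$.
\begin{enumerate}
\item If they have a solution and $\gamma=1$, then $\gamma'=1$.
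\item They have a solution if $(\gamma,\gamma')$ is $(1,1)$, $(\Theta,1)$ or $(\Theta,\Theta')$.
\end{enumerate}
\end{lemma}

These equations describe a test in two steps. The LTS $\test^2(\mathcal Z)$ chooses $\zeta\in\mathcal Z$ by an $a$-transition, then chooses $n\in\zeta$ by an $a'$-transition, and then offers $(V\cup V')\setminus n$ once. Conversely, any state determines a set of polynomials: for each $a$-successor, collect the subsets of $V\cup V'$ refused by its $a'$-successors. This set is invariant under bisimilarity.

Suppose that $\p$ has polynomial $X$, that $\q$ has polynomial $Y$ with respect to $a'$ and $V'$, and that $\rr$ determines $\mathcal Z$. Then their tuple determines $\mathcal O=\{m\zeta Y\mid m\in X,\ \zeta\in\mathcal Z\}$. If the three states are the corresponding tests, their product is bisimilar to $\test^2(\mathcal O)$.

Attach the letters of $\Gamma\cup\{o,\#\}$ to $A$ and their primed copies to $B$. Attach $b_1,b_2$ to $C$ and $b'_1,b'_2$ to $D$. The script words are
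\[
o^k\,o'\,o^{8-k}\ \langle u,v\rangle\ \#\,b_i\,\#\ \#'\,b'_j\,\#'\qquad(1\le k\le8,\ \ i,j\in\{1,2\})
\]
with $u,v\in\Gamma^+$, subject to the table below. The \emph{mirror} of a line exchanges primed and unprimed actions in the test, and exchanges the roles of $i$ and $j$.
\[
\begin{array}{c|l|ll}
k&\text{condition}&i=1&i=2\\\hline
1&u=v&\test(cdg)&\test(cdh)\\
2&u=v&\test(g(\Omega+h))&\test(h\Omega)\\
3&u=v\in I&\test(g)&\test(h)\\
4&u=v\in F&\test(g)&\test(h\Theta)\\
5&(u,v)\in R&\test^2(\mathcal O_{1j})&\test^2(\mathcal O_{2j})\\
6,7,8&u=v&\multicolumn{2}{l}{\text{mirrors of lines }1,2,5}
\end{array}
\]
Participant $\p$ sees only $u$ and $i$, and $\q$ sees only $v$ and $j$. Participant $\rr$ sees $k,u,v$, but neither $i$ nor $j$.

\smallskip
(a) Fix $u$, and let $X_1,X_2$ be the polynomials of $\p$ for $i=1,2$. In each of lines 1 to 4, $\rr$ has one polynomial $Z$ for both values of $i$.

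Line 1 gives $X_1Z=cdg$ and $X_2Z=cdh$. So $Z$ mentions neither $g$ nor $h$. Hence $X_1=g\delta$ and $X_2=h\gamma(u)$, for non-empty polynomials $\delta$ and $\gamma(u)$ in $c,d$.

Line 2 gives $g\delta Z=g(\Omega+h)$. Thus this $Z$ has a monomial containing $h$ but neither $c$ nor $d$. The only monomial containing $h$ on the right is $gh$, so $\delta=1$. In the same way, lines 6 and 7 show that the polynomials of $\q$ are $g'$ and $h'\gamma'(v)$.

Let $J=\{u\mid\gamma(u)=1\}$. Line 3 gives $I\subseteq J$. In line 4, $gZ=g$ and $h\gamma(u)Z=h\Theta$ force $\gamma(u)\ne1$, so $J\cap F=\emptyset$. Let $u\in J$ and $(u,v)\in R$. By Lemma~\ref{l:link}(1), line 5 gives $\gamma'(v)=1$, and then line 8 gives $\gamma(v)=1$. So $J$ is an invariant.

\smallskip
(b) Let $\gamma(u)$ be $1$ if $u\in J$ and $\Theta$ otherwise, and let $\gamma'(u)$ be its primed copy. Each of $\p,\q,\rr$ follows a deterministic automaton for its own subwords of the script, keeping track of membership in $J$. At the end, $\p$ enters $\test(g)$ or $\test(h\gamma(u))$ according to $i$, and $\q$ behaves symmetrically.

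In lines 1 to 4, $\rr$ enters $\test(Z)$ with $Z=cd$, $\Omega+h$, $1$, $1$ respectively. In line 5 it enters $\test^2(\mathcal Z)$, with $\mathcal Z$ given by Lemma~\ref{l:link}(2), which applies because $R(J)\subseteq J$. Lines 6 to 8 are symmetric.

The markers force $b_i$ and $b'_j$ to occur at their places in the script. Every test action needs $\rr$, so none occurs before the end of a script word. There the product is bisimilar to the assigned test. This completes the proof of Theorem~\ref{t:frontier}.

\section{Related work and conclusions}\label{s:rel}

Castellani, Mukund and Thiagarajan~\cite{CMT99} characterise synchronised products up to isomorphism, and solve synthesis up to bisimilarity for deterministic implementations. \c{S}tef\u{a}nescu's thesis~\cite{Ste06} studies this family of problems, and ter Beek, Hennicker and Proen\c{c}a~\cite{BHP23} build bisimilar realisations from local quotients of a global model. We know of no published solution of the decision problem for nondeterministic implementations.

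For sessions, Li, Stutz, Wies and Zufferey~\cite{LSWZ23} give a complete projection based on the subset construction. Stutz and D'Osualdo~\cite{SD25} extend it to a class of automata with separate outputs and inputs. Li and Stutz~\cite{LS26} treat rendezvous, where they obtain decidable fragments and undecidability in general. These works compare languages, after closing the specification under permutations of independent actions. Our specifications list their interleavings, and the difficulty comes from branching. The opposite direction, from live synchronous networks to global types, is treated by Pischke and Yoshida~\cite{PY26}.

Several of our tools have well-known ancestors. Views are knowledge sets in the sense of Reif~\cite{Rei84}. The nested sets of Lemma~\ref{l:small} follow the idea of hierarchical information in reactive synthesis~\cite{PR90,FS05}. The reduction for (H1) is close to the undecidability proofs for regular colourings of automatic graphs~\cite{BFM23} and for decentralised decision making~\cite{Yin26}. The use of dialogues to compute bisimilarity (Lemma~\ref{l:key}) and the transmission of a constraint through an informed participant (Lemma~\ref{l:link}) appear to be new.

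Some questions remain open. Theorem~\ref{t:async} applies to the configurations of any PES labelled over a finite set of communications, but we decide its condition only for finite LTSs. An asynchronous type may generate an infinite LTS, and we have no algorithm for such types with repeated labels. We also do not characterise the PESs of the particular well-formed types of~\cite{CDG24}, a question approached in~\cite{CG24} for the synchronous case. Finally, we give no lower bounds for the decidable cases, and the bound of Lemma~\ref{l:small} is not elementary.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:queue}]
A trace violates well-formedness exactly when, on some channel, a prefix has more inputs than outputs, or the $i$-th input and the $i$-th output carry different labels for some $i$. A nondeterministic one-counter automaton detects both situations. For the second, it guesses the two communications and compares their ranks with its counter. So well-formedness amounts to the emptiness of a context-free language.

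Let $S$ be well formed, with $n$ states. For states of $\widehat S$, write $(s,M)\approx(s,M')$ if after every path from $s$ the two queues permit the same communications. This equivalence is preserved when both states follow the same transition of $S$. We show that it holds under the following condition:
\begin{quote}
$(*)$ on each channel, the words of $M$ and $M'$ are equal or have a common prefix of length $2n$.
\end{quote}
Fix a channel where the words differ, and count only the communications on that channel. No cycle of $S$ has more inputs than outputs, since iterating it would violate well-formedness. So along any path the inputs exceed the outputs by at most $n-1$, and both words keep length at least $n+1$.

After a path with fewer than $n$ inputs, the two words clearly have the same head. Any other path can be split as $\pi_1\pi_2$, where $\pi_2$ has exactly $n$ inputs. Then $\pi_2$ contains a cycle with an input, so some path starting at the end of $\pi_1$ has $n+1$ inputs. By well-formedness, both queues obtained after $\pi_1$ can execute this path. Their words therefore agree on the first $n+1$ letters, and have the same head after $\pi_2$.

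Now explore $\widehat S$ from its initial state. When the target of a transition satisfies $(*)$ with a state already kept, redirect the transition to that state. At most exponentially many states are kept, and $\approx$ witnesses the equivalence of the result with $\widehat S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tm}]
We record the history of the computation, as in~\cite{Ben73}. Take a machine with a one-way infinite tape. A word of length $n$ has two tracks. The first holds a configuration on $n$ cells. The second holds a log of instructions, padded with blanks.

The relation $R$ performs one step and writes its instruction on the first blank of the log, provided that both tracks have room. It is regular. It is also injective, since the last logged instruction allows the step to be undone. Let $I$ contain the initial configurations of all lengths with empty log. These have no predecessor. Let $F$ contain the words with an accepting state.

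If the machine accepts, a long enough word of $I$ reaches $F$, so there is no invariant. If it rejects, let $J=R^*(I)$, which is an invariant. A word of $J$ with a predecessor is not in $I$, so its unique predecessor is in $J$. For all large $n$, the run on words of length $n$ is one fixed finite run, padded with blanks. Hence $J$ is regular.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:link}]
(1) Let $\gamma=1$. Since $hcG_1\in\mathcal O_{21}$, some $\zeta\in\mathcal Z$ satisfies $h\zeta g'=hcG_1$. All monomials of $\zeta$ contain $c$, none contains $d$, and some contain $g$. These facts leave only one possibility in each of the other sets $\mathcal O_{ij}$:
\[
g\zeta g'=gcH_1,\qquad g\zeta h'\gamma'=gcH_2,\qquad h\zeta h'\gamma'=hcG_2.
\]
Let $x\in\{c',d'\}$. As $hcgg'h'x$ belongs to $hcG_1$, some $n\in\zeta$ contains $g$ and $h'$ and satisfies $n\cap\{c',d'\}=\{x\}$. No monomial of $H_1$ contains both $h$ and $h'$, so the first equation gives $h\notin n$.

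If $g'\in n$, use the third equation. The monomials of $G_2$ that contain both $g$ and $g'$ have their part in $c',d'$ within $\Theta'$. Thus $x\gamma'\subseteq\Theta'$.

If $g'\notin n$, use the second equation. The monomials of $H_2$ that contain neither $g'$ nor $h$ have their part in $c',d'$ within $\Theta'$. Again $x\gamma'\subseteq\Theta'$.

So neither $c'\gamma'$ nor $d'\gamma'$ contains $c'd'$, and hence $\gamma'=1$.

\smallskip
(2) Let $\delta'\in\{1,\Theta'\}$ be such that $\gamma'\delta'=\Theta'$, and put
\[
\begin{array}{l}
\nu=\Omega'+g'\Omega'+h'\Theta',\\
\zeta_G=\nu+g(\Omega'+h'\Theta'+g'\delta'),\\
\zeta_H=\delta'+g'\Omega'+g'h'\Theta'+h\Omega'.
\end{array}
\]
Expanding, and using $\gamma'\Omega'=\Omega'$, we get for $j=1,2$
\[
\nu Y_j=N_j,\quad \zeta_GY_j=G_j,\quad \zeta_HY_j=H_j,\quad gG_j=gN_j,\quad hH_j=hN_j.
\]
If $\gamma=\Theta$, these identities show that
\[
\mathcal Z_0=\{\nu,\ d\nu,\ cd\nu,\ c\zeta_H,\ \zeta_G\}
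\]
solves~\eqref{e:link}. If $\gamma=\gamma'=1$, then $\delta'=\Theta'$, and we put
\[
\zeta_*=\zeta_H+g(h\Omega'+h'\Theta'+g'\Theta').
\]
Expanding gives $g\zeta_*Y_j=gH_j$ and $h\zeta_*Y_j=hG_j$ for $j=1,2$. Hence $\mathcal Z_0\cup\{d\zeta_G,\ c\zeta_*\}$ solves~\eqref{e:link}.
\end{proof}

\end{document}
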